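\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\cxx}{(\underline{CX},\underline{X})}
\newcommand{\paa}{(\underline{PA},\underline{A})^K_{\mathrm{co}}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
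\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bPi}{\mathbf{\Pi}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Delooping Polyhedral Coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amelotte, Hornslien and Stanton decomposed the loop space of the polyhedral coproduct $\paa$ as a product of looped mapping spaces. They conjectured that the decomposition deloops when $K$ is shifted, or is a flag complex with chordal $1$-skeleton. We prove this conjecture and characterise all simplicial complexes for which its conclusion holds. The decomposition deloops for all simply connected $A_i$ if and only if the fat wedge filtration of the real moment-angle complex of $K$ is trivial. Thus it deloops exactly when the splitting of Bahri, Bendersky, Cohen and Gitler desuspends. For a fixed choice of the $A_i$, it deloops if and only if the polyhedral coproduct is an H-space.
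\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A polyhedral product is a union of cartesian products indexed by the faces of a simplicial complex. Let $K$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$, and write $K_I$ for its full subcomplex on $I\subseteq[m]$. For pointed CW-complexes $X_1,\ldots,X_m$, Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} proved that
\begin{equation}\label{eq:BBCG}
\Sigma\cxx^K\simeq\Sigma\bigvee_{I\notin K}\Sigma|K_I|\wedge X^{\wedge I},
\end{equation}
where $X^{\wedge I}=\bigwedge_{i\in I}X_i$. Removing the outer suspension from this \emph{BBCG splitting} determines the homotopy type of $\cxx^K$ itself. This was done for shifted complexes in \cite{GT1,GT2,IK1}. Iriye and Kishimoto~\cite{IK3} later found a general sufficient condition in terms of the real moment-angle complex $R_K=(D^1,S^0)^K$. This space is built by attaching a cone on $|K_I|$ for each nonempty $I$, and its \emph{fat wedge filtration is trivial} if all the attaching maps $\varphi_I$ are null homotopic. In that case \eqref{eq:BBCG} desuspends.

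The Eckmann--Hilton dual construction is the \emph{polyhedral coproduct} of Amelotte, Hornslien and Stanton~\cite{AHS}. It assigns to maps $f_i\colon X_i\to A_i$ the homotopy limit $\underline f^K_{\mathrm{co}}$, over the faces $\sigma\in K$, of the wedges $\bigvee_{i\in\sigma}X_i\vee\bigvee_{i\notin\sigma}A_i$. The dual of $\cxx^K$ is obtained by taking every $X_i$ contractible. The result is then independent of the $X_i$ up to homotopy, and we write it as
\[
\paa=\holim_{\sigma\in\cat(K)\op}\ \bigvee_{i\notin\sigma}A_i ,
\]
where $\cat(K)$ is the face poset, including $\varnothing$, and the maps are inclusions.

To state the dual of \eqref{eq:BBCG}, let $B$ be a Hall basis of the free ungraded Lie algebra on symbols $a_{J,k}$, where $J\subseteq[m]$ and $1\le k\le|J|-1$. For $b\in B$, let $l_i(b)$ be the number of letters $a_{J,k}$ of $b$ with $i\in J$, counted with multiplicity, and put $I_b=\{i\mid l_i(b)>0\}$. For $l=(l_1,\ldots,l_m)$, write $(\Omega A)^{\wedge l}$ for the smash product of the spaces $(\Omega A_i)^{\wedge l_i}$ with $l_i>0$. One of the main results of \cite{AHS} is that, for simply connected $A_i$,
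\begin{equation}\label{eq:AHS}
\Omega\paa\simeq\prod_{b\in B,\ I_b\notin K}\Omega\Map_*\big(\Sigma|K_{I_b}|,\Sigma(\Omega A)^{\wedge l(b)}\big);
\end{equation}
see \cite[Theorems 1.3 and 4.5]{AHS}. We say that \eqref{eq:AHS} \emph{deloops} if there is an equivalence
\begin{equation}\label{eq:deloop}
\paa\simeq\prod_{b\in B,\ I_b\notin K}\Map_*\big(\Sigma|K_{I_b}|,\Sigma(\Omega A)^{\wedge l(b)}\big).
\end{equation}
Conjecture 4.8 of \cite{AHS} predicts \eqref{eq:deloop} for two families of complexes. Our main result decides the question for every $K$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intromain}
For a simplicial complex $K$ on $[m]$, the following are equivalent:
\begin{enumerate}
\item the decomposition \eqref{eq:AHS} deloops for all simply connected pointed CW-complexes $A_1,\ldots,A_m$;
\item the fat wedge filtration of $R_K$ is trivial;
\item $R_K$ is a co-H-space;
\item the BBCG splitting \eqref{eq:BBCG} desuspends for all pointed CW-complexes $X_1,\ldots,X_m$.
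\end{enumerate}
\end{theorem}

The implications $(2)\Rightarrow(4)\Rightarrow(3)$ are due to Iriye and Kishimoto, who also proved the analogue of $(3)\Rightarrow(2)$ for the moment-angle complex $(D^2,S^1)^K$ \cite[Theorems 1.2 and 1.3]{IK3}. The point of the theorem is the equivalence with (1). The full statement shows in addition that if (2) fails, then $\paa$ fails to be an H-space for some finite complexes $A_i$ of arbitrarily high connectivity.

\begin{corollary}[Corollaries~\ref{cor:conjecture} and \ref{cor:flag}]
Conjecture 4.8 of \cite{AHS} is true: \eqref{eq:deloop} holds when $K$ is shifted, or is a flag complex with chordal $1$-skeleton. Among flag complexes, no others satisfy \eqref{eq:deloop} for all simply connected $A_i$.
\end{corollary}

There is also a criterion which applies to one tuple of spaces at a time.

\begin{theorem}[Theorem~\ref{thm:fixed}]
Fix $K$ and simply connected pointed CW-complexes $A_1,\ldots,A_m$. Then \eqref{eq:AHS} deloops if and only if $\paa$ is an H-space.
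\end{theorem}

Along the way we obtain versions of \eqref{eq:AHS} and \eqref{eq:deloop} with no connectivity hypothesis (Theorem~\ref{thm:general}). We also split $\Sigma\paa$ for chordal flag complexes, which answers \cite[Problem 2.9]{AHS} for that class (Corollary~\ref{cor:suspension}).

The proofs regard $R_K$, with its retractions onto the spaces $R_{K_I}$, as a single diagram. The polyhedral product is a tensor product with this diagram, and the polyhedral coproduct is a space of maps out of it. We show that a trivial fat wedge filtration splits the whole diagram, which gives \eqref{eq:deloop}. The converse is more delicate, because the targets in \eqref{eq:deloop} are highly connected relative to the sources. An H-structure on $\paa$ shows only that $\varphi_I$ becomes null homotopic after smashing with a highly connected space $Z$. For a sphere $Z$ this says nothing, since $\Sigma\varphi_I$ is always null homotopic. We take $Z$ to be a smash power of a lens space and recover $\varphi_I$ using Lannes' theory~\cite{La}.

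Throughout, every element of $[m]$ is a vertex of $K$. Spaces are compactly generated and are replaced by functorial CW-approximations when necessary. Equivalences are weak homotopy equivalences.

\section{Basic constructions}

\subsection{The fat wedge filtration}

We use the model
\[
R_K=\big\{x\in[0,1]^m\mid\{i\mid 0<x_i<1\}\in K\big\},
\]
based at the origin. For $I\subseteq[m]$, let $R_I\cong R_{K_I}$ be the subspace on which $x_i=0$ for all $i\notin I$. It is a retract of $R_K$. For $I\neq\varnothing$, put
\[
\partial R_I=\bigcup_{J\subsetneq I}R_J,\qquad C_I=\big\{x\in R_I\mid\{i\in I\mid x_i<1\}\in K\big\}.
\]
The spaces $R_I$ and $\partial R_I$ are connected. The space $C_I$ is a cone with base $C_I\cap\partial R_I\cong|K_I|$, and $R_I=\partial R_I\cup C_I$. Thus $R_I$ is the mapping cone of the inclusion
\[
\varphi_I\colon|K_I|\to\partial R_I ;
\]
this is \cite[Theorem 3.1]{IK3}. The fat wedge filtration is \emph{trivial} if every $\varphi_I$ is null homotopic. We base $|K_I|$ at a vertex, and deform $\varphi_I$ to a pointed map when needed. Identifying $R_I/\partial R_I$ with $\Sigma|K_I|$ up to homotopy, we obtain maps
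\[
q_I\colon R_K\to R_I\to\Sigma|K_I|.
\]

For a nonempty family $\calD$ of subsets of $[m]$ that is closed under taking subsets, let $R_\calD=\bigcup_{I\in\calD}R_I$. If $J\neq\varnothing$ is maximal in $\calD$ and $\calD'=\calD\setminus\{J\}$, then
\begin{equation}\label{eq:step}
R_\calD=R_{\calD'}\cup_{\partial R_J}R_J ,
\end{equation}
and $q_J$ restricts to the quotient map $R_\calD\to R_\calD/R_{\calD'}$. The following is a form of the BBCG splitting.

\begin{lemma}\label{lem:homology}
The sum of the maps $\Sigma q_I$ is an equivalence $\Sigma R_\calD\to\bigvee_{\varnothing\neq I\in\calD}\Sigma^2|K_I|$.
\end{lemma}

\begin{proof}
Both spaces are simply connected, so it suffices to consider homology. By induction on $\calD$, the maps $q_I$ with $I\in\calD'$ split the map $\widetilde H_*(R_{\calD'})\to\widetilde H_*(R_\calD)$. Its cokernel is then identified with $\widetilde H_*(\Sigma|K_J|)$ by $q_J$.
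\end{proof}

\subsection{Diagrams of retractions}

Let $\calE$ be the category whose objects are the subsets of $[m]$, and in which a morphism $S\to S'$ is a subset $U\subseteq S\cap S'$. Composition is intersection. For $S'\subseteq S$, the subset $S'$ defines both an \emph{inclusion} $S'\to S$ and a \emph{projection} $S\to S'$. The subsets $S\setminus\{i\}$ define commuting idempotents $e_i\colon S\to S$. A \emph{diagram} is a functor $\bX\colon\calE\to\mathbf{Top}_*$, and it is \emph{reduced} if $\bX(\varnothing)\simeq*$. Diagrams of this kind are close to the spaces over a poset with natural retractions studied in \cite{IK2}. We need the following examples, all of which are reduced.
\begin{itemize}[leftmargin=2em]
\item $\bR(S)=R_S$, where $U$ sets the coordinates outside $U$ to $0$.
\item $\bW(S)=\bigvee_{i\in S}A_i$, where $U$ collapses the summands outside $U$.
\item For a pointed CW-complex $L$ and $I\neq\varnothing$, the diagram $L[I]$ has value $L$ if $I\subseteq S$, and $*$ otherwise. A morphism $U$ acts as the identity if $I\subseteq U$, and as the constant map otherwise.
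\item $\bh_I(S)=\calE(I,S)$, the set of subsets of $I\cap S$, based at $\varnothing$.
\end{itemize}
The maps $q_I$ define maps of diagrams $q_I\colon\bR\to(\Sigma|K_I|)[I]$. We also use the contravariant functor $\bPi(S)=\prod_{i\in S}X_i$, where $U$ sends the coordinates outside $U$ to the basepoint.

Give diagrams the projective model structure, in which equivalences are defined objectwise \cite[Section 11.6]{Hi}, and let $Q\bX$ be a cofibrant replacement of $\bX$. Write $\Hom(\bX,\bY)$ for the space of natural transformations $Q\bX\to\bY$. For a contravariant functor $\bZ$ with values in pointed CW-complexes, write $\bX\otimes\bZ$ for the coend of $Q\bX\wedge\bZ$. Both constructions are homotopy invariant. The functor $\Hom(-,\bY)$ takes homotopy colimits to homotopy limits, $\Hom(\bX,-)$ preserves homotopy limits, and $-\otimes\bZ$ preserves homotopy colimits. Moreover,
\[
\Hom(L\wedge\bX,\bY)\simeq\Map_*(L,\Hom(\bX,\bY)).
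\]
The diagram $\bh_I$ is the homotopy cofibre of $\calE(\varnothing,-)_+\to\calE(I,-)_+$. So, for reduced $\bY$ and $\bZ$, the Yoneda lemma gives equivalences
\begin{equation}\label{eq:yoneda}
\Hom(\bh_I,\bY)\simeq\bY(I),\qquad\bh_I\otimes\bZ\simeq\bZ(I),
\end{equation}
which are natural in $I\in\calE$.

The \emph{cross effect} $\cre_I\bY$ is the total homotopy fibre of the cube formed by the spaces $\bY(J)$, $J\subseteq I$, and the projections. In particular, $\cre_I\bW$ is the cross effect of the identity functor in the sense of Goodwillie~\cite{Go}, evaluated on $(A_i)_{i\in I}$.

\begin{lemma}\label{lem:cross}
If $L$ is a suspension, then $[L,\cre_I\bY]\to[L,\bY(I)]$ is injective, with image the intersection of the kernels of the $e_i$ for $i\in I$.
\end{lemma}

\begin{proof}
Choose $j\in I$. For $S\subseteq I\setminus\{j\}$, let $\bY'(S)$ be the homotopy fibre of the projection $\bY(S\cup\{j\})\to\bY(S)$. This projection has a section, so $[L,\bY'(S)]$ is the kernel of $e_j$ on $[L,\bY(S\cup\{j\})]$. Since $\cre_I\bY\simeq\cre_{I\setminus\{j\}}\bY'$, the result follows by induction on $|I|$.
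\end{proof}

\subsection{Polyhedral products and coproducts}

Both constructions can be recovered from $\bR$.

\begin{proposition}\label{prop:represent}
For a reduced diagram $\bY$, there are natural equivalences
\[
\Hom(\bR,\bY)\simeq\holim_{\sigma\in\cat(K)\op}\bY([m]\setminus\sigma),\qquad
\Hom(L[I],\bY)\simeq\Map_*(L,\cre_I\bY).
\]
Under the second, evaluation at $I$ corresponds to the map $\cre_I\bY\to\bY(I)$. In particular, $\paa\simeq\Hom(\bR,\bW)$. There are also equivalences, natural in $\underline X$,
\[
\bR\otimes\bPi\simeq\cxx^K,\qquad L[I]\otimes\bPi\simeq L\wedge X^{\wedge I}.
\]
\end{proposition}

\begin{proof}
For $\sigma\in K$, let $\bR_\sigma\subseteq\bR$ consist of the points with $x_i\in\{0,1\}$ for all $i\notin\sigma$. Objectwise, these are subcomplexes which cover $\bR$ and satisfy $\bR_\sigma\cap\bR_\tau=\bR_{\sigma\cap\tau}$. Hence $\bR$ is their homotopy colimit. The map $x\mapsto\{i\notin\sigma\mid x_i=1\}$ is an equivalence $\bR_\sigma\to\bh_{[m]\setminus\sigma}$, natural in $\sigma$. Therefore
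\[
\bR\simeq\hocolim_{\sigma\in\cat(K)}\bh_{[m]\setminus\sigma},
\]
where the map for $\tau\subseteq\sigma$ is induced by the inclusion $[m]\setminus\sigma\to[m]\setminus\tau$. By \eqref{eq:yoneda}, this gives the formula for $\Hom(\bR,\bY)$. It also identifies $\bR\otimes\bPi$ with the homotopy colimit of the products $\prod_{i\notin\sigma}X_i$ and their projections, which is $\cxx^K$.

Next, $S^0[I]=\bh_I/\bigcup_{J\subsetneq I}\bh_J$ is the total homotopy cofibre of the cube of subdiagrams $\bh_J$, $J\subseteq I$. By \eqref{eq:yoneda}, $\Hom(S^0[I],\bY)\simeq\cre_I\bY$. Similarly, $S^0[I]\otimes\bPi$ is the total homotopy cofibre of the cube of subproducts of $\prod_{i\in I}X_i$, which is $X^{\wedge I}$. Finally, $L[I]=L\wedge S^0[I]$.
\end{proof}

\section{Preliminary results}

\subsection{Decompositions of diagrams}

A decomposition of the space $R_K$ is not enough to decompose $\Hom(\bR,\bW)$, since the decomposition has to respect the retractions coherently. The next result shows that this can always be arranged.

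\begin{proposition}\label{prop:split}
Let $K$ be a simplicial complex on $[m]$.
\begin{enumerate}
\item The sum of the maps $\Sigma q_I$ is an equivalence $\Sigma\bR\to\bigvee_{I\neq\varnothing}(\Sigma^2|K_I|)[I]$.
\item If $\varphi_I$ is null homotopic for all $\varnothing\ne I\in\calD$, then $R_\calD\simeq\bigvee_{\varnothing\neq I\in\calD}\Sigma|K_I|$.
\item If the fat wedge filtration of $R_K$ is trivial, then $\bR\simeq\bigvee_{I\neq\varnothing}(\Sigma|K_I|)[I]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Lemma~\ref{lem:homology}, applied to the family of subsets of each $S$.

Call a map $s\colon\Sigma|K_I|\to R_I$ a \emph{complement} if, together with the inclusion $\iota\colon\partial R_I\to R_I$, it gives an equivalence $\partial R_I\vee\Sigma|K_I|\to R_I$. A complement exists if $\varphi_I$ is null homotopic. Given complements $s_I$ for all $\varnothing\neq I\in\calD$, the map
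\begin{equation}\label{eq:complements}
(s_I)\colon\bigvee_{\varnothing\neq I\in\calD}\Sigma|K_I|\to R_\calD
\end{equation}
is an equivalence, by \eqref{eq:step}, the gluing lemma and induction. This proves (2).

For (3), we first adjust the complements. Given $u\in[\Sigma|K_I|,\partial R_I]$, let $\theta_u$ be the self-map of $\partial R_I\vee\Sigma|K_I|$ which is the identity on the first summand and, on the second, is the product of its inclusion with $u$. Then $\theta_u\theta_v\simeq\theta_{uv}$, so $\theta_u$ is an equivalence. Hence, if $s$ is a complement, so is the product $s\cdot(\iota u)$ in the group $[\Sigma|K_I|,R_I]$.

For $i\in I$, the map $e_i\colon R_I\to R_I$ factors through $\partial R_I$. So
\[
s'=s\cdot(e_is)^{-1}
\]
is again a complement. The $e_j$ act as commuting idempotent homomorphisms. Therefore $e_is'$ is trivial, and $e_js'$ is trivial whenever $e_js$ is. Making this change once for each $i\in I$ gives a complement $s_I$ which is killed by all $e_i$ with $i\in I$.

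By Lemma~\ref{lem:cross}, $s_I$ lifts to $\cre_I\bR$. By Proposition~\ref{prop:represent}, it is therefore the value at $I$ of a morphism $(\Sigma|K_I|)[I]\to\bR$ in the homotopy category of diagrams. By naturality, the value of this morphism at $S\supseteq I$ is $s_I$ followed by the inclusion $R_I\to R_S$. Together these morphisms give $\bigvee_I(\Sigma|K_I|)[I]\to\bR$. Its value at $S$ is the equivalence \eqref{eq:complements} for the family of subsets of $S$.
\end{proof}

Tensoring with $\bPi$ recovers \cite[Theorem 1.2]{IK3} in the form we need. If the fat wedge filtration of $R_K$ is trivial, then there is a zigzag of equivalences
\begin{equation}\label{eq:IK}
\cxx^K\simeq\bigvee_{I\neq\varnothing}\Sigma|K_I|\wedge X^{\wedge I},
\end{equation}
each of which is strictly natural in $\underline X$.

\subsection{Decompositions of wedges}

As in \cite{AHS}, we use the theorems of Porter~\cite{P} and Hilton--Milnor~\cite{Mi}. We need the first as a statement about diagrams. For the relation between the second and cross effects, compare \cite[Section 8]{Go}.

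\begin{lemma}\label{lem:porter}
Let $A_1,\ldots,A_m$ be simply connected, and put
\[
\bF=\bigvee_{|J|\ge2}\big(\Sigma(\Omega A)^{\wedge J}\big)^{\vee(|J|-1)}[J].
\]
Then $\paa\simeq\Hom(\bR,\bF)$. Moreover, for $|I|\geq2$,
\[
\Omega\,\cre_I\bW\simeq\prod_{b\in B,\ I_b=I}\Omega\Sigma(\Omega A)^{\wedge l(b)}.
\]
\end{lemma}

\begin{proof}
Let $D$ be the complex consisting of $m$ disjoint points. The homotopy fibre of $\bigvee_iA_i\to\prod_iA_i$ is naturally equivalent to $(\underline{C\Omega A},\underline{\Omega A})^D$ \cite[Lemma 2.3.1]{DS}. The fat wedge filtration of $R_D$ is trivial, since each attaching map has discrete source and connected target. Also, $\Sigma|D_J|$ is equivalent to a wedge of $|J|-1$ circles. Apply \eqref{eq:IK} for $D$ to the $\calE$-indexed family of tuples whose $i$-th entry at $S$ is $\Omega A_i$ if $i\in S$, and $*$ otherwise. This gives a homotopy fibration of diagrams
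\[
\bF\to\bW\to\prod_{i=1}^mA_i[\{i\}].
\]

By Proposition~\ref{prop:represent}, $\Hom(\bR,A_i[\{i\}])$ is the homotopy limit of a diagram pulled back along the functor $\cat(K)\to\cat(K_{\{i\}})$, $\sigma\mapsto\sigma\cap\{i\}$. This functor is right adjoint to the inclusion. So the homotopy limit is that of $*\to A_i$, which is contractible. Hence $\Hom(\bR,\bF)\simeq\Hom(\bR,\bW)$.

If $|I|\ge2$, the cube defining $\cre_I(A_i[\{i\}])$ is constant in some direction, so $\cre_I\bF\simeq\cre_I\bW$. The Hilton--Milnor theorem gives
\[
\Omega\bF([m])\simeq\prod_{b\in B}\Omega\Sigma(\Omega A)^{\wedge l(b)},
\]
naturally up to homotopy in the desuspended wedge summands of $\bF([m])$. Thus $e_i$ acts as the identity on the factors with $i\notin I_b$, and trivially on the others. By Lemma~\ref{lem:cross}, $\pi_*(\cre_I\bF)$ is the subgroup of $\pi_*(\bF([m]))$ which is killed by $e_i$ for $i\in I$ and fixed by $e_i$ for $i\notin I$. So the composite of $\Omega\,\cre_I\bF\to\Omega\bF([m])$ with the projection onto the factors with $I_b=I$ is an isomorphism on homotopy groups.
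\end{proof}

\subsection{Detecting null homotopic maps}

Let $p$ be a prime, $V=\mathbb Z/p$, and $H^*=H^*(-;\mathbb F_p)$. We take $BV$ to be the realisation of the nerve of $V$. It is a topological abelian group, and its $k$-skeleton $\Lambda_{p,k}$ is a finite connected complex for $k\geq1$. Write $Y^\wedge_p$ for the Bousfield--Kan $p$-completion of $Y$. A space is \emph{$p$-finite} if it is connected and has finitely many nontrivial homotopy groups, all of them finite $p$-groups. Such spaces are $p$-complete.

Lannes' functor $T$ is left adjoint to $H^*BV\otimes-$ on unstable modules over the Steenrod algebra. We use the following results of Lannes~\cite{La}; see also \cite{Sc}.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item The functor $T$ is exact and commutes with tensor products. If $M$ is finite, the adjoint $TM\to M$ of $x\mapsto1\otimes x$ is an isomorphism.
\item Let $\Gamma=\mathbb F_p\times BV$, and define $\epsilon\colon BV\times\Gamma\to BV$ by $\epsilon(x,(a,y))=ax+y$. The adjoint $TH^*BV\to H^*\Gamma$ of $\epsilon^*$ is an isomorphism.
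\item Suppose that $H^*E$ and $H^*E'$ have finite type, and that $\omega\colon BV\times E'\to E$ is a map for which the adjoint $TH^*E\to H^*E'$ of $\omega^*$ is an isomorphism. Then $\omega$ induces an equivalence $(E')^\wedge_p\to\Map(BV,E^\wedge_p)$.
\end{enumerate}

\begin{lemma}\label{lem:lannes}
Let $\varphi\colon L\to Y$ be a pointed map of finite complexes with $Y$ connected, and let $N\ge1$. Suppose that
\[
1\wedge\varphi\colon\Lambda_{p,k}^{\wedge N}\wedge L\to\Lambda_{p,k}^{\wedge N}\wedge Y
\]
is null homotopic for all $k$. Then $u\varphi$ is null homotopic for every map $u$ from $Y$ to a $p$-finite space.
\end{lemma}

\begin{proof}
The space $E=BV^{\wedge N}\wedge Y$ is simply connected and its reduced integral homology groups are finite, so its homotopy groups are finite. The groups $[\Sigma\Lambda_{p,k}^{\wedge N}\wedge L,E]$ are therefore finite, and their $\lim^1$ vanishes. Hence $1\wedge\varphi\colon BV^{\wedge N}\wedge L\to E$ is null homotopic.

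Base $\Gamma$ at $(0,0)$, put $E'=\Gamma^{\wedge N}\wedge Y$, and define $\omega\colon BV\times E'\to E$ by
\[
\omega(x,\gamma_1\wedge\cdots\wedge\gamma_N\wedge y)=\epsilon(x,\gamma_1)\wedge\cdots\wedge\epsilon(x,\gamma_N)\wedge y .
\]
We have $\widetilde H^*E=(\widetilde H^*BV)^{\otimes N}\otimes\widetilde H^*Y$, with $\widetilde H^*Y$ finite. By (L1) and (L2), the adjoint of $\omega^*$ is an isomorphism. So (L3) gives $(E')^\wedge_p\simeq\Map(BV,E^\wedge_p)$.

The point $\gamma=(1,0)$ lies outside the basepoint component of $\Gamma$, so it defines an inclusion $S^0\to\Gamma$ with a retraction. It follows that the map $j\colon Y\to E'$, $j(y)=\gamma\wedge\cdots\wedge\gamma\wedge y$, has a retraction. Since $\epsilon(x,\gamma)=x$, the composite
\[
L\xrightarrow{j\varphi}E'\to(E')^\wedge_p\simeq\Map(BV,E^\wedge_p)
\]
is adjoint to
\[
BV\times L\to BV^{\wedge N}\wedge L\xrightarrow{1\wedge\varphi}E\to E^\wedge_p,
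\]
which is null homotopic. Applying the completed retraction shows that the composite $L\to Y\to Y^\wedge_p$ is null homotopic. Any map from $Y$ to a $p$-finite space factors through $Y^\wedge_p$ up to homotopy.
\end{proof}

To pass to an integral statement we use Sullivan's Hasse principle \cite[Theorem 3.2]{Su}, \cite[VI.8.1]{BK}. It says that a map $\psi$ from a finite complex to a simply connected finite complex is null homotopic if it is so after $p$-completion for every $p$. The $p$-completion of the target is the homotopy limit of a tower of $p$-finite spaces, and the relevant $\lim^1$ is taken over finite groups. So it is enough that $v\psi$ be null homotopic for all maps $v$ to $p$-finite spaces. The spaces $\partial R_I$ need not be simply connected, and the next proof deals with this.

\begin{proposition}\label{prop:detect}
Let $\varphi\colon L\to Y$ be a pointed map of finite complexes, where $Y$ is equivalent to the wedge of finitely many circles and a simply connected finite complex $Y'$. Let $N\geq1$. If the smash product of $\varphi$ with the identity of $\Lambda_{p,k}^{\wedge N}$ is null homotopic for all $p$ and $k$, then $\varphi$ is null homotopic.
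\end{proposition}

\begin{proof}
We use only the conclusion of Lemma~\ref{lem:lannes}, for all $p$. Since $Y$ is connected, we may work with free homotopies and treat the components of $L$ separately. So assume that $L$ is connected and that $Y$ is the stated wedge.

The free group $F=\pi_1(Y)$ is residually a finite $p$-group for every $p$. Composing $\varphi$ with the maps $Y\to BG$, for finite $p$-quotients $G$ of $F$, shows that $\varphi$ is trivial on $\pi_1$. Choose a lift $\widetilde\varphi\colon L\to\widetilde Y$ to the universal cover. This cover is a tree with a copy of $Y'$ attached at each vertex, and collapsing the tree gives an equivalence $\widetilde Y\to\bigvee_{w\in F}Y'$. By compactness, $\widetilde\varphi$ induces a map
\[
\psi\colon L\to Y_\Phi=\bigvee_{w\in\Phi}Y'
\]
for some finite $\Phi\subseteq F$. It suffices to show that $\psi$ is null homotopic. By the Hasse principle, we need only show that $v\psi$ is null homotopic for each map $v\colon Y_\Phi\to Q$ with $Q$ a $p$-finite space.

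Choose a finite $p$-quotient $G$ of $F$ into which $\Phi$ injects, and let $Y_G\to Y$ be the associated cover. It is a graph with a copy of $Y'$ attached for each element of $G$. Collapsing the graph and the copies not indexed by $\Phi$ gives $\rho\colon Y_G\to Y_\Phi$. If $\varphi_G\colon L\to Y_G$ is the image of $\widetilde\varphi$, then $\rho\varphi_G=\psi$.

The map
\[
\alpha\colon Y_G\to\prod_{g\in G}Q,\qquad\alpha(y)=\big(v\rho(gy)\big)_{g\in G},
\]
is equivariant when $G$ permutes the factors by right translation. It induces a map of Borel constructions
\[
u\colon Y\simeq EG\times_GY_G\to EG\times_G\prod_{g\in G}Q ,
\]
whose target is $p$-finite. So $u\varphi$ is null homotopic. Up to homotopy, $\alpha\varphi_G$ is a lift of $u\varphi$ to the covering space $EG\times\prod_gQ$, and hence it is also null homotopic. Its component at $g=1$ is $v\psi$.
\end{proof}

\section{Delooping polyhedral coproducts}

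\subsection{A general decomposition}

The BBCG splitting is the sum of the suspensions of maps $\cxx^K\to\Sigma|K_I|\wedge X^{\wedge I}$ which exist before suspending. Dually, by Proposition~\ref{prop:represent}, the map $q_I\colon\bR\to(\Sigma|K_I|)[I]$ induces
\[
\kappa_I\colon\Map_*(\Sigma|K_I|,\cre_I\bW)\to\paa .
\]

\begin{theorem}\label{thm:general}
Let $A_1,\ldots,A_m$ be arbitrary pointed CW-complexes. For every $K$, the loop product of the maps $\Omega\kappa_I$ is an equivalence
\[
\prod_{I\notin K}\Omega\Map_*(\Sigma|K_I|,\cre_I\bW)\to\Omega\paa .
\]
If the fat wedge filtration of $R_K$ is trivial, then there is an equivalence, natural in $\underline A$,
\[
\paa\simeq\prod_{I\notin K}\Map_*(\Sigma|K_I|,\cre_I\bW).
\]
\end{theorem}

\begin{proof}
Apply $\Hom(-,\bW)$ to parts (1) and (3) of Proposition~\ref{prop:split}, and use Proposition~\ref{prop:represent}. The factors with $I\in K$ are contractible because $K_I$ is then a simplex.
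\end{proof}

Now let the $A_i$ be simply connected, and let $I\notin K$, so that $|I|\geq2$. Lemma~\ref{lem:porter} decomposes $\cre_I\bW$ only after looping, but the suspension in the source supplies the loop that is needed:
\begin{equation}\label{eq:factor}
\begin{aligned}
\Map_*(\Sigma|K_I|,\cre_I\bW)&\simeq\Map_*(|K_I|,\Omega\,\cre_I\bW)\\
&\simeq\prod_{b\in B,\ I_b=I}\Map_*\big(\Sigma|K_I|,\Sigma(\Omega A)^{\wedge l(b)}\big).
\end{aligned}
\end{equation}
In particular, the first part of Theorem~\ref{thm:general} recovers \eqref{eq:AHS}.

\subsection{Delooping for fixed spaces}

By \cite[Theorem 1.3]{IK3}, the BBCG splitting of a moment-angle complex desuspends as soon as that space is a co-H-space. The dual statement holds for every simply connected tuple.

\begin{theorem}\label{thm:fixed}
Let $A_1,\ldots,A_m$ be simply connected pointed CW-complexes. The following are equivalent:
\begin{enumerate}
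\item there is an equivalence \eqref{eq:deloop};
\item $\paa$ is equivalent to a loop space;
\item $\paa$ is an H-space.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Map_*(\Sigma L,Y)\cong\Omega\Map_*(L,Y)$, we have $(1)\Rightarrow(2)\Rightarrow(3)$.

For the remaining implication we first check connectedness. If $I\notin K$, then $\dim K_I\le|I|-2$, while $\Omega\,\cre_I\bW$ is $(|I|-1)$-connected by Lemma~\ref{lem:porter}. So the spaces \eqref{eq:factor} are connected. Define subdiagrams of $\bR$ by $\bR_\calD(S)=R_\calD\cap R_S$. In the notation of \eqref{eq:step}, $\bR_\calD/\bR_{\calD'}=(\Sigma|K_J|)[J]$, so there are homotopy fibrations
\[
\Map_*(\Sigma|K_J|,\cre_J\bW)\to\Hom(\bR_\calD,\bW)\to\Hom(\bR_{\calD'},\bW).
\]
By induction on $\calD$, it follows that $\paa$ is connected.

If $\paa$ is an H-space, multiply the maps $\kappa_I$ in some order to obtain
\[
\kappa\colon\prod_{I\notin K}\Map_*(\Sigma|K_I|,\cre_I\bW)\to\paa .
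\]
On $\pi_n$ with $n\geq1$, this induces the sum of the maps $(\kappa_I)_*$, which is an isomorphism by Theorem~\ref{thm:general}. So $\kappa$ is an equivalence, and \eqref{eq:factor} gives \eqref{eq:deloop}.
\end{proof}

\subsection{Delooping for all spaces}

We now state the main result in full. When every $A_i$ equals $A$, we write $(PA,A)^K_{\mathrm{co}}$ for the polyhedral coproduct.

\begin{theorem}\label{thm:main}
For a simplicial complex $K$ on $[m]$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is an equivalence \eqref{eq:deloop} for all simply connected pointed CW-complexes $A_1,\ldots,A_m$;
\item for some $n\ge1$, the space $(PA,A)^K_{\mathrm{co}}$ is an H-space for every finite $n$-connected complex $A$;
\item the fat wedge filtration of $R_K$ is trivial;
\item $R_K$ is a co-H-space;
\item $\cxx^K\simeq\bigvee_{I\notin K}\Sigma|K_I|\wedge X^{\wedge I}$ for all pointed CW-complexes $X_1,\ldots,X_m$.
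\end{enumerate}
\end{theorem}

The implications leading to (c) pass through the following notion.

\begin{definition}
Let $Z$ be a pointed CW-complex. A \emph{$Z$-lift} for $K$ is a map
\[
g\colon Z\wedge R_K\to\bigvee_{|I|\ge2}Z\wedge\Sigma|K_I|
\]
whose composite with the pinch map onto each summand is homotopic to $1\wedge q_I$.
\end{definition}

\begin{lemma}\label{lem:lifttrivial}
Let $N\geq 1$. If $K$ has a $\Lambda_{p,k}^{\wedge N}$-lift for all $p$ and $k$, then the fat wedge filtration of $R_K$ is trivial.
\end{lemma}

\begin{proof}
We show that $\varphi_J$ is null homotopic by induction on $|J|$. If $|J|=1$, its target is a point. Let $|J|\geq2$, let $Z=\Lambda_{p,k}^{\wedge N}$, and let $g$ be a $Z$-lift. Consider the composite
\[
Z\wedge\partial R_J\to Z\wedge R_J\to Z\wedge R_K\to\bigvee_{I\subsetneq J,\ |I|\ge2}Z\wedge\Sigma|K_I|,
\]
whose last map is $g$ followed by a pinch map. Its components are the maps $1\wedge q_I$, and $\Sigma|K_I|$ is contractible for $|I|=1$. So it is a homology isomorphism by Lemma~\ref{lem:homology}. Its source and target are simply connected, so it is an equivalence. Thus $Z\wedge\partial R_J\to Z\wedge R_J$ has a left homotopy inverse. Since $\varphi_J$ becomes null homotopic in $R_J$, the map $1_Z\wedge\varphi_J$ is null homotopic.

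By the inductive hypothesis and Proposition~\ref{prop:split}(2), $\partial R_J$ is equivalent to a suspension of a finite complex. Such a suspension is equivalent to a wedge of circles and of the suspensions of the components, which are simply connected. Proposition~\ref{prop:detect} now shows that $\varphi_J$ is null homotopic.
\end{proof}

\begin{lemma}\label{lem:Hlift}
Let $n\geq1$, let $M$ be a finite $(n-1)$-connected complex, and put $Z=M^{\wedge(m+1)}$. Define a finite $n$-connected complex by
\[
A=\Sigma C,\qquad C=M\vee\bigvee_{|I|\ge2}M^{\wedge(m+2-|I|)}\wedge|K_I| .
\]
If $(PA,A)^K_{\mathrm{co}}$ is an H-space, then $K$ has a $Z$-lift.
\end{lemma}

\begin{proof}
In this proof $I$ ranges over subsets with $|I|\geq2$. Put $L_I=Z\wedge\Sigma|K_I|$. The space $C^{\wedge|I|}$ has the wedge summand
\[
M^{\wedge(|I|-1)}\wedge M^{\wedge(m+2-|I|)}\wedge|K_I|=Z\wedge|K_I|.
\]
Also $\Sigma C$ is a retract of $\Sigma\Omega\Sigma C$. Applying this to one smash factor at a time shows that $\Sigma C^{\wedge|I|}$ is a retract of $\Sigma(\Omega A)^{\wedge|I|}$. Hence $L_I$ is a retract of $\Sigma(\Omega A)^{\wedge|I|}$, and the diagram
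\[
\bV=\bigvee_IL_I[I]
\]
is a retract of the diagram $\bF$ of Lemma~\ref{lem:porter}. By that lemma, $P=\Hom(\bR,\bV)$ is a homotopy retract of $(PA,A)^K_{\mathrm{co}}$, and so $P$ is an H-space.

Let $P_I=\Hom(\bR,L_I[I])$. By Proposition~\ref{prop:represent}, this is a homotopy limit of $(m+1)$-connected spaces over a poset whose nerve has dimension at most $m$. It is therefore connected. The inclusions of the summands of $\bV$ induce maps $P_I\to P$, which we multiply using the H-structure. The pinch maps induce maps $P\to P_I$. We obtain a composite
\[
\prod_IP_I\xrightarrow{\ \mu\ }P\xrightarrow{\ \pi\ }\prod_IP_I
\]
which is homotopic to the inclusion on each factor. It therefore induces the identity on all homotopy groups, and is an equivalence since the product is connected. Thus $\pi$ has a right homotopy inverse.

The maps $1\wedge q_I\colon Z\wedge\bR\to L_I[I]$ are adjoint to a map $Z\to\prod_IP_I$. Lift this map through $\pi$ and take the adjoint again. The result is a morphism $Z\wedge\bR\to\bV$ in the homotopy category of diagrams, with components $1\wedge q_I$. Its value at $[m]$ is a $Z$-lift.
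\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (c)$\Rightarrow$(a) follows from Theorem~\ref{thm:general} and \eqref{eq:factor}, and (a)$\Rightarrow$(b) follows from Theorem~\ref{thm:fixed}. Assume (b), and apply Lemma~\ref{lem:Hlift} with $M=\Lambda_{p,k}^{\wedge n}$. This gives $\Lambda_{p,k}^{\wedge N}$-lifts for all $p$ and $k$, with $N=n(m+1)$. Lemma~\ref{lem:lifttrivial} then gives (c).

The implication (c)$\Rightarrow$(e) is \eqref{eq:IK}, and (e)$\Rightarrow$(d) follows by taking $X_i=S^0$. If (d) holds, an iterated comultiplication followed by $\bigvee_Iq_I$ is an $S^0$-lift. Smashing it with $Z$ gives a $Z$-lift for every $Z$, so (c) holds by Lemma~\ref{lem:lifttrivial}.
\end{proof}

\begin{remark}
The other decomposition highlighted in \cite{AHS} is that of $\Omega(\underline X,\underline *)^K_{\mathrm{co}}$ in \cite[Theorem 4.3]{AHS}. It deloops for all simply connected $X_i$ only in the evident case that $K$ is discrete. Indeed, suppose that $\{1,2\}\in K$, and take $X_1=X_2=\mathbb CP^\infty$ and $X_i=*$ otherwise. The polyhedral coproduct is $\mathbb CP^\infty\vee\mathbb CP^\infty$, whereas the delooped product is $\mathbb CP^\infty\times\mathbb CP^\infty\times S^3$.
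\end{remark}

\section{Polyhedral coproducts for families of simplicial complexes}

\subsection{Shifted complexes and flag complexes}

Recall that $K$ is \emph{shifted} if its vertices can be ordered so that replacing a vertex of a face by a smaller vertex outside that face always gives a face. A graph is \emph{chordal} if it has no induced cycle of length at least $4$. Write $\beta_k$ for the $k$-th reduced Betti number.

\begin{corollary}\label{cor:conjecture}
Let $K$ be a shifted complex, or a flag complex with chordal $1$-skeleton, and let $A_1,\ldots,A_m$ be simply connected. Then \eqref{eq:deloop} holds. Explicitly,
\[
\paa\simeq\prod_{b\in B}\ \prod_{k\ge0}\Big(\Omega^{k+1}\Sigma(\Omega A)^{\wedge l(b)}\Big)^{\times\beta_k(K_{I_b})}.
\]
If the $A_i$ are spheres, then $\paa$ is equivalent to a product of iterated loop spaces of spheres.
\end{corollary}

\begin{proof}
In both cases the fat wedge filtration is trivial by \cite[Theorem 1.4 and Proposition 3.2]{IK3}. We include short arguments for completeness.

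If $K$ is flag with chordal $1$-skeleton, then every component of every $|K_I|$ is contractible. So $\varphi_I$ is null homotopic, its target being connected.

If $K$ is shifted and $|I|\geq2$, let $v$ be the smallest vertex of $I$. A point $x\in C_I\cap\partial R_I$ has $\sigma=\{i\in I\mid x_i<1\}\in K$ and $x_j=0$ for some $j\in I$. Move $x_v$ linearly to $0$. Throughout this homotopy $x_j=0$, and the coordinates in $I$ lying strictly between $0$ and $1$ are indexed by a subset of $(\sigma\setminus\{j\})\cup\{v\}$, which is a face of $K$. So the homotopy stays in $\partial R_I$. It ends in the cone $C_{I\setminus\{v\}}$, and hence $\varphi_I$ is null homotopic.

Theorem~\ref{thm:main} now gives \eqref{eq:deloop}. In both cases each $\Sigma|K_I|$ is equivalent to a wedge of spheres \cite{IK3}, which gives the displayed formula. If the $A_i$ are spheres, then $\Sigma(\Omega A)^{\wedge l(b)}$ is a finite type wedge of simply connected spheres by the James splitting~\cite{J}. The last claim follows from the Hilton--Milnor theorem.
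\end{proof}

\begin{corollary}\label{cor:flag}
If \eqref{eq:deloop} holds for all simply connected $A_i$, then the $1$-skeleton of $K$ is chordal. For flag complexes this condition is necessary and sufficient.
\end{corollary}

\begin{proof}
If $I$ spans an induced cycle of length at least $4$, then $K_I$ is that cycle. So $R_I$ is a closed orientable surface of positive genus \cite[Proposition 4.1.8]{BP}. It is a retract of $R_K$ and has nontrivial cup products, so condition (d) of Theorem~\ref{thm:main} fails. Sufficiency is Corollary~\ref{cor:conjecture}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} applies to any complex whose fat wedge filtration is known to be trivial. By \cite[Theorems 1.4 and 1.6]{IK3}, \eqref{eq:deloop} therefore holds if the Alexander dual of $K$ is sequentially Cohen--Macaulay over $\mathbb Z$, or if every set of at most $\lceil\frac12\dim K\rceil+1$ vertices is a face. The second class contains the six-vertex triangulation of $\mathbb RP^2$, so the spaces $\Sigma|K_I|$ need not be wedges of spheres. In the other direction, conditions (a) and (b) each force $K$ to be Golod, since condition (e) does \cite{IK3}.
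\end{remark}

\subsection{Suspensions}

Problem 2.9 of \cite{AHS} asks for classes of polyhedral coproducts whose suspensions can be decomposed. An unlooped product decomposition provides such a class.

\begin{corollary}\label{cor:suspension}
Let $K$ be a flag complex with chordal $1$-skeleton, and let $A_1,\ldots,A_m$ be simply connected. Define integers $c_l$, for $l\in\mathbb Z_{\geq0}^m$, by the identity of power series in $t_1,\ldots,t_m$
\[
\sum_lc_l\,t^l=\prod_{b\in B}\big(1-t^{l(b)}\big)^{-\beta_0(K_{I_b})}.
\]
Then
\[
\Sigma\paa\simeq\bigvee_{l\neq0}\big(\Sigma(\Omega A)^{\wedge l}\big)^{\vee c_l}.
\]
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:conjecture}, $\paa$ is a product of $\beta_0(K_{I_b})$ copies of $\Omega\Sigma(\Omega A)^{\wedge l(b)}$ for each $b$. The connectivities of the factors tend to infinity, so the product is equivalent to the union of its finite subproducts. Apply the splitting of the suspension of a product and the James splitting $\Sigma\Omega\Sigma Y\simeq\bigvee_{k\geq1}\Sigma Y^{\wedge k}$. This gives one wedge summand for each nonconstant monomial in commuting variables indexed by the factors. Give each variable belonging to $b$ the multidegree $l(b)$. A monomial of multidegree $l$ contributes $\Sigma(\Omega A)^{\wedge l}$, and there are $c_l$ such monomials.
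\end{proof}

The test spaces in Lemma~\ref{lem:Hlift} have torsion in their homology, and the proof of necessity relies on this. For a fixed tuple, Theorem~\ref{thm:fixed} reduces delooping to the existence of an H-structure, but we have not translated this into a condition on $K$ alone.

\begin{problem}
Characterise the simplicial complexes $K$ for which $\paa$ is an H-space whenever the $A_i$ are simply connected spheres.
\end{problem}

\end{document}
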